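\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{An $\epsilon$-regularity criterion for Navier--Stokes flows with $\BMO^{-1}$ data\\ and the optimal time of local smoothing}
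\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider suitable weak solutions of the 3D Navier--Stokes equations whose initial data are, near the origin, the sum of a field that is small in $\BMO^{-1}$ and a field with small scaled energy. We show that they are regular above a paraboloid, with $|v|\le Ct^{-1/2}$, up to the time $c(1+M^2)^{-1}$. Here $M$ is the local kinetic energy, and no bound for the pressure is needed. This improves a theorem of Kang, Miura and Tsai, which has no $\BMO^{-1}$ part and gives the time $c(1+M^{18})^{-1}$. Travelling vortex rings show that the exponent $2$ is optimal. As an application of the method, we prove that Leray--Hopf solutions with data in $L^2\cap\VMO^{-1}$ are unique for a short time, as conjectured by Barker.
\end{abstract}

\section{Introduction}
\subsection{Local smoothing for suitable weak solutions}

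We study the behavior near the initial time of weak solutions to the three-dimensional Navier--Stokes equations
\begin{equation}\label{NS}\tag{\textsc{ns}}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \div v=0,\qquad v|_{t=0}=v_0 .
\end{equation}
Weak solutions go back to Leray \cite{Leray}, and the local theory of \emph{suitable weak solutions} to Scheffer and to Caffarelli, Kohn and Nirenberg \cite{CKN}. Jia and \v Sver\'ak \cite{JS} discovered that short time smoothing is a local phenomenon in spite of the pressure: if $v_0$ belongs to $L^q$, $q>3$, on a ball, then $v$ is regular on a smaller ball for some time. This was extended to data that are locally small in $L^3$ in \cite{BP,KMT0}, and to $L^{3,\infty}$ and $\dot B^{-1+3/q}_{q,\infty}$, $3<q<\infty$, in \cite{BP}; see the survey \cite{BP2}. Kang, Miura and Tsai found a criterion that is centered at a single point. It involves the scaled energy
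\[
N_0(f):=\sup_{0<r\le1}\frac1r\int_{B_r}|f|^2dx .
\]

\noindent{\bf Theorem A} \cite[Theorems 1.1 and 3.1]{KMT}.
\textit{Let $(v,p)$ be a suitable weak solution in $B_2\times(0,4)$ with initial data $v_0$, and let
$M'=\norm{v}^2_{L^\infty_tL^2_x}+\norm{\nabla v}^2_{L^2_{t,x}}+\norm{p}_{L^{3/2}_{t,x}}$.
If $N_0(v_0)$ is below an absolute constant, then $v$ is regular and $|v(x,t)|\le Ct^{-1/2}$ for}\footnote{Theorem 1.1 of the arXiv version of \cite{KMT} is printed with $B_1$. Theorem 3.1 there, from which it is deduced, has $B_{1/2}$. Some loss near $\partial B_1$ is unavoidable; see Remark \ref{rem:boundary}.}
\[
x\in B_{1/2},\qquad CN_0(v_0)^2|x|^2\le t<\frac{c}{1+(M')^{18}} .
\]

Two questions arise.
\begin{enumerate}
\item[(a)] For how long does the conclusion really hold?
\item[(b)] Can the data be measured in the Koch--Tataru space $\BMO^{-1}$, which contains all the critical spaces listed above?
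\end{enumerate}
Concerning (a), the exponent $18$ is lowered to $6$ in \cite{KMT} under a stronger assumption on the pressure. For local energy solutions the time obtained in \cite{KMT,KMT2} is of order $\norm{v_0}_{L^2_\uloc}^{-12}$. Kwon \cite{Kwon} removed the dependence on the pressure for small $L^3$ data, with the time $c(1+\norm{v}_{L^3_{t,x}}^{42})^{-1}$. Concerning (b), we know of no earlier result. Its global counterpart is the weak--strong uniqueness problem recalled in Section \ref{sec:introapp}. In this paper we answer both questions.

\subsection{Main result on local-in-space regularity}

Following Koch and Tataru \cite{KT}, for $0<T\le\infty$ we put
\[
\norm{f}_{\BMO^{-1}_T}^2:=\sup_{x\in\R^3,\ 0<r^2<T}\ \frac1{r^3}\int_0^{r^2}\!\!\int_{B_r(x)}|e^{t\Delta}f|^2\,dy\,dt,\qquad \BMO^{-1}:=\BMO^{-1}_\infty .
\]

\begin{theorem}\label{thm:main}
There are absolute constants $\epsilon_*,c,C>0$ with the following property. Let $(v,p)$ be a suitable weak solution in $B_1\times(0,T_0)$ with $\lim_{t\to0+}\norm{v(t)-v_0}_{L^2(B_1)}=0$, and let
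\[
M:=\esssup_{0<t<T_0}\int_{B_1}|v(x,t)|^2dx .
\]
Assume that for some divergence free field $a$ on $\R^3$,
\begin{equation}\label{small}
\norm{a}_{\BMO^{-1}}^2+N\le\epsilon_*,\qquad N:=N_0(v_0-a).
\end{equation}
Then $v$ is regular in the set
\[
\Gamma=\Big\{(x,t)\in B_1\times(0,T_0):\ CN^2|x|^2\le t\le \frac{c\,(1-|x|)^4}{1+M^2}\Big\},
\]
and $|v(x,t)|\le Ct^{-1/2}$ there. More precisely,
\begin{equation}\label{pointwise}
t\,|v(x,t)|^2\le C\Big(\norm{a}^2_{\BMO^{-1}}+N+\frac{N|x|}{\sqrt t}+\frac{M\sqrt t}{(1-|x|)^2}\Big)\qquad\text{for }(x,t)\in\Gamma .
\end{equation}
\end{theorem}

\begin{remark}
(1) The choice $a=0$ gives Theorem A with $(M')^{18}$ replaced by $M^2$. The norms of $p$ and $\nabla v$ play no quantitative role.

\noindent(2) If $v_0$ agrees in $B_1$ with a small divergence free field in $\BMO^{-1}$, then $N=0$, and $v$ is regular in $B_{1/2}$ for $0<t\le c(1+M^2)^{-1}$. This answers (b).

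\noindent(3) For a local energy solution one has $M\le C\norm{v_0}_{L^2_\uloc}^2$ up to the time $c(1+\norm{v_0}_{L^2_\uloc}^4)^{-1}$; see \cite{LR} and \cite[Lemma 2.2]{KMT}. Thus the exponent $12$ in \cite{KMT} becomes $4$.
\end{remark}

The next theorem completes the answer to (a).

\begin{theorem}\label{thm:sharp}
For every sufficiently large $M$ there are a smooth solution $v$ of \eqref{NS} in $\R^3\times[0,\infty)$, satisfying the energy equality, and a time $0<t_M\le CM^{-2}$ such that
\[
\norm{v_0}_{L^2(\R^3)}^2=M,\qquad \norm{v_0}_{L^\infty(B_2)}\le \frac CM,\qquad \sqrt{t_M}\,|v(0,t_M)|\ge cM .
\]
\end{theorem}

These solutions have $N_0(v_0)\le CM^{-2}$, and $M'\le CM$ by the energy equality and the Calder\'on--Zygmund estimate. Hence $M^{-2}$ is the optimal order of the time for which $|v|\le Ct^{-1/2}$ holds, both in Theorem \ref{thm:main} and in Theorem A. The optimality refers to this bound; we do not construct singular solutions.

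Let us describe the proof of Theorem \ref{thm:main}. The usual approach \cite{CCal,JS,BP} subtracts from $v$ the mild solution $u$ with data $a$. If $\norm a_{\BMO^{-1}}\le\eta$, then $|u|\le C\eta t^{-1/2}$, and at best this gives
$\frac d{dt}\norm{v-u}_2^2\le C\eta^2t^{-1}\norm{v-u}_2^2$.
To exploit such an inequality one needs an algebraic rate for $v-u$ at $t=0$, which our hypotheses do not supply. We construct instead a comparison field that is \emph{transported by $v$ itself}:
\[
\partial_tu-\Delta u+v\cdot\nabla u+\nabla\pi=\div F,\qquad |u|\le C\eta t^{-1/2},\qquad \norm F_{2}\le C\eta\norm{v-u}_{H^1}.
\]
The term responsible for the factor $t^{-1}$ then disappears, and $F$ is absorbed by the dissipation. To keep $u$ small we damp it at a rate proportional to a maximal function of $\nabla(v-u)$. This construction, Proposition \ref{prop:comp}, is the main new ingredient.

Several other ingredients come from earlier work. Averaging along a mollified flow under the control of a maximal function is an idea of Vasseur \cite{Vasseur}. The energy of $v-u$ is measured with the weight $(1+|x|^2)^{-1}$, as in the existence theory of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}; see also \cite{BKT}. The harmonic part of the pressure is moved into the velocity, in the spirit of Wolf \cite{Wolf} and Kwon \cite{Kwon}.

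The solutions of Theorem \ref{thm:sharp} are vortex rings of size $M^{-1}$ and Reynolds number $M$, which cross a unit distance before they diffuse. Thin viscous rings are described precisely in \cite{GS}, but on a time scale shorter than the diffusive one; see \cite{GJZ} for the inviscid case. We use a localized form of the classical formula for the centroid of a ring \cite{Lamb}, together with a symmetrization of the kind used in \cite{CJ}.

\subsection{Applications}\label{sec:introapp}
\subsubsection{Uniqueness of Leray--Hopf solutions}

Let $\VMO^{-1}$ be the closure of the test functions in $\BMO^{-1}$. Barker \cite[conjecture (C)]{Barker} conjectured that Leray--Hopf solutions with data in $L^2\cap\VMO^{-1}$ are unique for a short time; see also \cite[Question 1]{LR2}. This is known if in addition $v_0\in H^s$ for some $s>0$ \cite{Chemin,DZ}, or if $v_0$ belongs to certain Besov-type spaces \cite{Barker,LR2,LR3}. We show that no additional hypothesis is needed.

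\begin{theorem}\label{thm:unique}
There is an absolute constant $\epsilon_1>0$ with the following property. Let $v_0\in L^2(\R^3)$ be divergence free, let $0<T\le\infty$, and assume $\norm{v_0}_{\BMO^{-1}_T}\le\epsilon_1$. Then all Leray--Hopf solutions with data $v_0$ coincide on $\R^3\times(0,T)$, and
\[
\sup_{0<t<T}\sqrt t\,\norm{v(t)}_\infty\le C\norm{v_0}_{\BMO^{-1}_T}.
\]
\end{theorem}

If $v_0\in\VMO^{-1}$, then $\norm{v_0}_{\BMO^{-1}_T}\to0$ as $T\to0$, so the conjecture follows. The local energy inequality is not assumed in this theorem.

\subsubsection{Concentration near a singular point}

Under a type I condition, critical norms and the scaled energy concentrate in balls centered at a singular point \cite{BP,KMT}. We obtain concentration modulo small fields in $\BMO^{-1}$. In larger balls it holds without the type I condition.

\begin{corollary}\label{cor:conc}
Let $(v,p)$ be a suitable weak solution in $B_1\times(0,T_*)$ for which $(0,T_*)$ is a singular point, and let $M=\esssup_t\int_{B_1}|v|^2$. Let $t$ be a time at which $v$ is right continuous in $L^2_{\rm loc}(B_1)$, and suppose that $\tau=T_*-t$ is small enough. Then for every divergence free $a\in\BMO^{-1}$,
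\begin{equation}\label{conc}
\norm a_{\BMO^{-1}}^2+\sqrt\tau\int_{B_\rho}\frac{|v(y,t)-a(y)|^2}{\tau+|y|^2}\,dy\ge c,\qquad \rho=CM^{1/2}\tau^{1/4}.
\end{equation}
If moreover $\esssup_{T_*-r^2<s<T_*}\frac1r\int_{B_r}|v(s)|^2\le M_*$ for all small $r$, then \eqref{conc} also holds with $\rho=C(1+M_*)\sqrt\tau$.
\end{corollary}

\subsection{Outline of the paper and notation}

Section \ref{sec:pre} collects facts about suitable weak solutions and singular integrals. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:main}, and the applications in Section \ref{sec:app}.

We write $Q_r(x,t)=B_r(x)\times(t-r^2,t)$, $B_r=B_r(0)$, and $(f)_B$ for the mean of $f$ over $B$. The Riesz transforms, the Leray projection and the uncentered Hardy--Littlewood maximal operator are denoted by $R_k$, $\PP$ and $\cM$. Repeated indices are summed. For a matrix $F$ with columns $F_k$ we put $\div F=\partial_kF_k$ and $F:\nabla z=F_k\cdot\partial_kz$. The letters $c,C$ stand for positive absolute constants. Cut-off functions are smooth, take values in $[0,1]$, and obey the derivative bounds natural to their scale.

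\section{Preliminaries}\label{sec:pre}

A pair $(v,p)$ is a \emph{suitable weak solution} in $\Omega\times I$ if $v\in L^\infty(I;L^2(\Omega))\cap L^2(I;H^1(\Omega))$, $p\in L^{3/2}(\Omega\times I)$, and both \eqref{NS} and
\begin{equation}\label{LEI}
(\partial_t-\Delta)|v|^2+2|\nabla v|^2+\div\big((|v|^2+2p)v\big)\le0
\end{equation}
hold in the sense of distributions. A point $(x,t)$ is \emph{regular} if $v$ is bounded in some $Q_r(x,t)$, and \emph{singular} otherwise. Pointwise bounds at regular points refer to the continuous representative.

A \emph{Leray--Hopf solution} is a weak solution $v\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ on $\R^3$ which is weakly continuous in $L^2$, has $v(0)=v_0$, and satisfies $\norm{v(t)}_2^2+2\int_0^t\norm{\nabla v}_2^2\le\norm{v_0}_2^2$.

\begin{lemma}\label{lem:eps}
Let $(v,p)$ be a suitable weak solution in $B_1\times(\frac12,1)$ with
$\norm v_{L^\infty_tL^2_x}+\norm{\nabla v}_{L^2_{t,x}}\le\eta$. If $\eta$ is below an absolute constant, then $|v|\le C\eta$ in $Q_{1/32}(0,1)$.
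\end{lemma}

\begin{proof}
We use the pressure-free criterion \cite[Theorem 1.4]{Kwon}; see also \cite{Wolf}. It says that a suitable weak solution with $\norm v_{L^3(Q_2)}$ below an absolute constant satisfies $\norm v_{L^\infty(Q_{1/2})}\le C(1+\norm v_{L^\infty_tL^1_x(Q_2)})$. After rescaling, it gives $|v|\le C$ in $Q_{1/8}(0,1)$. There $\omega=\curl v$ solves the linear system $(\partial_t-\Delta)\omega=\partial_k(\omega_kv-v_k\omega)$ with bounded coefficients. The usual bootstrap \cite{Serrin} gives $|\omega|\le C\norm\omega_{L^2_{t,x}}\le C\eta$ in $Q_{1/16}(0,1)$. The claim follows from the interior estimate for $-\Delta v=\curl\omega$.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $(v,p)$ be a suitable weak solution in a bounded cylinder $\Omega\times I$. Let $u\in L^\infty_{t,x}\cap L^2_tH^1_x$ be divergence free and satisfy
\[
\partial_tu-\Delta u+v\cdot\nabla u+\nabla\pi=\div F+f,\qquad \pi\in L^{3/2}_{t,x},\quad F,f\in L^2_{t,x}.
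\]
Put $z=v-u$ and $q=p-\pi$. Then for $0\le\phi\in C_c^\infty(\Omega)$ and almost all $s<t$ in $I$,
\begin{multline}\label{LEIz}
\int\phi|z(t)|^2+2\int_s^t\!\!\int\phi|\nabla z|^2\le\int\phi|z(s)|^2\\
+\int_s^t\!\!\int\Big(|z|^2\Delta\phi+(|z|^2v+2qz)\cdot\nabla\phi+2F:\nabla(\phi z)-2\phi f\cdot z\Big).
\end{multline}
\end{lemma}

\begin{proof}
Mollifying the two equations and passing to the limit, we obtain
\begin{align*}
(\partial_t-\Delta)|u|^2+2|\nabla u|^2+\div(|u|^2v+2\pi u)&=2u\cdot(\div F+f),\\
(\partial_t-\Delta)(v\cdot u)+2\nabla v:\nabla u+\div((v\cdot u)v+pu+\pi v)&=v\cdot(\div F+f).
\end{align*}
The transport terms converge because $u$ is bounded, $v\cdot\nabla v$ and $v\cdot\nabla u$ are in $L^1$, and $v\otimes u\in L^2$. Add the first identity to \eqref{LEI} and subtract twice the second.
\end{proof}

We next fix the weight
\[
\mu(x):=(1+|x|^2)^{-1}.
\]
The weights $\sigma=1,\mu,\mu^{6/5}$ belong to the Muckenhoupt class $A_1(\R^3)$. Hence $\cM$ and the Fourier multipliers with smooth symbols homogeneous of degree $0$ are bounded on $L^q(\sigma)$ for $1<q<\infty$. Also $\norm f_{L^2(\sigma)}\le C\norm{f^\#}_{L^2(\sigma)}$ for $f\in L^2(\sigma)$, where $f^\#$ is the sharp maximal function. See \cite[Chapter 7]{Duo}.

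By \cite[Theorem 1]{KT} and the boundedness of $R_k$ on $\BMO$, the divergence free fields in $\BMO^{-1}$ are the fields $\curl\psi$ with $\psi\in\BMO$, with equivalence of norms. By \cite{FS}, $\psi=\psi_0+\sum_{k=1}^3R_k\psi_k$ modulo constants, where $\norm{\psi_k}_\infty\le C\norm\psi_{\BMO}$ for $0\le k\le3$. For $\beta=(\beta',\psi_0,\dots,\psi_3)$ with values in $\R^{3\times3}\times(\R^3)^4$, and for a matrix field $f$, we therefore define
\[
\cD\beta:=\PP\div\beta'+\curl\Big(\psi_0+\sum_{k=1}^3R_k\psi_k\Big),\qquad \iota f:=(f,0,0,0,0).
\]
Then $\div\cD\beta=0$ and $\cD\iota f=\PP\div f$. Every divergence free $a\in\BMO^{-1}$ has a representation
\begin{equation}\label{rep}
a=\cD\beta_0,\qquad\norm{\beta_0}_\infty\le C\norm a_{\BMO^{-1}}.
\end{equation}
We have $\cD=\partial_kT_k$, where the $T_k$ are matrices of multipliers of degree $0$ as above. Away from the origin, the kernel of $\cD$ is $O(|x|^{-4})$ and its gradient is $O(|x|^{-5})$. The operator $\cD$ acts on $L^\infty$ by duality, and it maps $C^{k+1,1/2}(\R^3)$ to $C^{k,1/2}(\R^3)$ (spaces of bounded functions). Calder\'on's commutator theorem \cite{Cal} gives
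\begin{equation}\label{calderon}
\norm{[\cD,b]f}_{q}\le C\norm{\nabla b}_{q_1}\norm f_{q_2}\qquad\text{for }(q,q_1,q_2)=(2,\infty,2)\ \text{ and }\ (\tfrac65,\tfrac32,6).
\end{equation}
We need two consequences of it. Let $\chi$ be an even cut-off supported in $B_1$ and equal to $1$ on $B_{1/2}$.

\begin{lemma}\label{lem:comm}
Let $\beta$ be bounded together with its derivatives up to order two.

\noindent{\rm(i)} For $\chi_r=\chi((\cdot-x_0)/r)$,
\[
\norm{\chi_r\cD\beta}_2\le C\norm{\chi_r\nabla\beta}_2+Cr^{-1}\sup_y\norm\beta_{L^2(B_r(y))}.
\]
{\rm(ii)} For a scalar $b\in\bigcap_kH^k(\R^3)$ and $\sigma\in\{1,\mu\}$,
\[
\norm{[\cD,b]\beta}_{L^2(\sigma)}\le C\norm\beta_\infty\norm{\nabla b}_{L^2(\sigma)}.
\]
\end{lemma}

\begin{proof}
Let $B=B_r(x_0)$, and let $\zeta$ be a cut-off supported in $3B$ and equal to $1$ on $2B$.

(i) Write $\chi_r\cD\beta=\cD(\chi_r\beta)-[\cD,\chi_r](\zeta\beta)+\chi_r\cD((1-\zeta)\beta)$. Use Plancherel's theorem for the first term and \eqref{calderon} for the second. By the kernel bound, the third is pointwise at most $Cr^{-5/2}\sup_y\norm\beta_{L^2(B_r(y))}$.

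(ii) Assume $\norm\beta_\infty=1$. Let $x_1\in B$ and $S=(\cM|\nabla b|^{3/2})^{2/3}(x_1)$. We bound the mean oscillation of $[\cD,b]\beta$ on $B$. Subtracting a constant, we may assume $(b)_{4B}=0$. Poincar\'e's inequality then gives $(|b|)_{2^jB}\le C2^jrS$ for $j\ge0$. Let $\tilde\zeta$ be a cut-off supported in $4B$ and equal to $1$ on $3B$. On $B$,
\[
[\cD,b]\beta=[\cD,\tilde\zeta b](\zeta\beta)-b\,\cD((1-\zeta)\beta)+\cD((1-\zeta)b\beta).
\]
By \eqref{calderon} and Poincar\'e's inequality, the modulus of the first term has mean at most $CS$ on $B$. The same holds for the second, which is bounded by $C|b|/r$. The gradient of the third is bounded on $B$ by $C\sum_{j\ge1}(2^jr)^{-2}(|b|)_{2^jB}\le CS/r$. Hence
\[
([\cD,b]\beta)^\#\le C(\cM|\nabla b|^{3/2})^{2/3}.
\]
Since $[\cD,b]\beta\in L^2\subset L^2(\sigma)$ and $\cM$ is bounded on $L^{4/3}(\sigma)$, the claim follows.
\end{proof}

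\section{Main results}\label{sec:main}

We deduce Theorem \ref{thm:main} from a scale invariant criterion for regularity at one point.

\begin{theorem}\label{thm:point}
There is an absolute constant $\eta_*>0$ with the following property. Let $(v,p)$ be a suitable weak solution in $B_\rho(x_0)\times(0,t_0)$, where $\rho\ge8\sqrt{t_0}$, and let $v(t)\to v_0$ in $L^2(B_\rho(x_0))$ as $t\to0+$. Suppose that for some divergence free $a$ and some $0<\eta\le\eta_*$,
\begin{equation}\label{crit}
\norm a_{\BMO^{-1}}^2+\sqrt{t_0}\int_{B_\rho(x_0)}\frac{|v_0-a|^2}{t_0+|y-x_0|^2}\,dy+\frac{\sqrt{t_0}}{\rho^2}\esssup_{0<t<t_0}\int_{B_\rho(x_0)}|v|^2dy\le\eta^2 .
\end{equation}
Then $|v|\le C\eta/\sqrt{t_0}$ in $Q_{\sqrt{t_0}/32}(x_0,t_0)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:point}]
Let $(x,t)\in\Gamma$, $\rho=1-|x|$ and $s=2|x|+\sqrt t$. We have $\int_{B_r\cap B_1}|v_0-a|^2\le Nr$ for all $r>0$, and $|y-x|\ge|y|/2$ for $|y|\ge s$. Therefore
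\[
\sqrt t\int_{B_1}\frac{|v_0-a|^2}{t+|y-x|^2}\,dy\le\frac{Ns}{\sqrt t}+4\sqrt t\sum_{j\ge0}\frac{2^{j+1}sN}{(2^js)^2}\le17N+\frac{2N|x|}{\sqrt t}.
\]
So the left side of \eqref{crit}, with $(x_0,t_0)=(x,t)$, is at most $17$ times the bracket in \eqref{pointwise}. Take $\epsilon_*$ small, and take $c$ small and $C$ large in the definition of $\Gamma$. Then this quantity is at most $\eta_*^2$ and $\rho\ge8\sqrt t$, so Theorem \ref{thm:point} applies.
\end{proof}

\subsection{The comparison field}

In the next proposition $V$ need not solve any equation, and the constants do not depend on $V$ or $\delta$.

\begin{proposition}\label{prop:comp}
There is an absolute constant $\eta_0>0$ with the following property. Let $V\in L^\infty(0,1;L^2(\R^3))\cap L^2(0,1;H^1(\R^3))$ and $a,a'\in L^2(\R^3)$ be divergence free, with
\[
\norm a_{\BMO^{-1}}+\norm{a'}_\infty\le\eta\le\eta_0,
\]
and let $0<\delta<1$. Then there are a divergence free $u\in C([\delta,1];L^2)\cap L^2(\delta,1;H^1)$ with $u(\delta)=e^{\delta\Delta}(a+a')$ and a matrix field $F$ such that in $\R^3\times(\delta,1)$
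\begin{gather}
\partial_tu-\Delta u+V\cdot\nabla u+\nabla\pi=\div F,\qquad\pi=R_iR_j(u_iu_j),\label{ueq}\\
\sqrt t\,|u|+t|\nabla u|\le C\eta .\label{ubound}
\end{gather}
Moreover, with $W=V-u$, for $\sigma\in\{1,\mu\}$ and almost every $t$,
\begin{equation}\label{Fbound}
\norm{F(t)}_{L^2(\sigma)}\le C\eta\big(\norm{\nabla W(t)}_{L^2(\sigma)}+\norm{W(t)}_{L^2(\sigma)}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the system.} Let $\theta(x)$ be the multiple of $\exp(-\sqrt{1+|x|^2})$ with integral $1$, and let $\theta_t=t^{-3/2}\theta(\cdot/\sqrt t)$. Then $|\nabla^k\theta_t|\le C_kt^{-k/2}\theta_t$. Let $\Lambda\ge1$ be an absolute constant, to be fixed in Step 3. With a divergence free $W(t)\in L^2$ we associate
\[
b=\theta_t*\theta_t*W,\qquad G=\theta_t*|\nabla(\theta_t*W)|,\qquad g=\Lambda\,\theta_t*\cM\big(\nabla(\theta_t*W)\big).
\]
Then $\div b=0$ and, pointwise,
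\begin{equation}\label{coef}
|\nabla^{k+1}b|+|\nabla^kG|\le C_kt^{-k/2}G,\qquad|\nabla^kg|\le C_kt^{-k/2}g,\qquad G\le\cM G\le g/\Lambda .
\end{equation}
The last inequality follows from $\cM(\theta_t*f)\le\theta_t*\cM f$.

Let $U=e^{t\Delta}a'$, and take $\beta_0$ from \eqref{rep}. For $t>\delta$ we solve
\begin{equation}\label{system}
\begin{gathered}
\partial_t\beta-\Delta\beta+b\cdot\nabla\beta+g\beta=-\iota(u\otimes u),\qquad\beta(\delta)=e^{\delta\Delta}\beta_0,\\
u=U+\cD\beta,\qquad W=V-u .
\end{gathered}
\end{equation}
Let $X=\{\beta\in C^{8,1/2}:\cD\beta\in L^2\}$ and $Y=C^{7,1/2}\cap L^2$. For each $k$, the map $W\mapsto(b,g)$ is Lipschitz from $L^2$ to $H^k$, uniformly in $t\in[\delta,1]$. Hence
\[
\cN(t,\beta):=b\cdot\nabla\beta+g\beta+\iota(u\otimes u)
\]
is bounded and Lipschitz from bounded subsets of $X$ to $Y$, uniformly in $t$. Also $\norm{e^{s\Delta}f}_X\le Cs^{-1/2}\norm f_Y$ for $s\le1$. The contraction principle gives a mild solution, which can be continued as long as $\norm{\beta(t)}_X$ stays bounded. By the equation it is locally Lipschitz in $t$ with values in $W^{6,\infty}$.

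\medskip
\emph{Step 2: a pointwise inequality.} For a small $\kappa\in(0,1)$ set
\[
e=\sum_{k=0}^5(\kappa t)^k|\nabla^k\beta|^2,\qquad d=\sum_{k=0}^5(\kappa t)^k|\nabla^{k+1}\beta|^2 .
\]
By the Leibniz rule and \eqref{coef}, for $k\le5$ and with $C$ independent of $\kappa$ and $\Lambda$,
\[
(\kappa t)^{k/2}\big|[\nabla^k,g]\beta\big|\le C\sqrt\kappa\,g\sqrt e,\qquad
(\kappa t)^{k/2}\big|[\nabla^k,b\cdot\nabla]\beta\big|\le C\Lambda^{-1}g\sqrt e .
\]
Differentiating \eqref{system}, we therefore find
\[
(\partial_t+b\cdot\nabla-\Delta)e+2d+2ge\le5\kappa d+C(\sqrt\kappa+\Lambda^{-1})ge+S,
\]
where $S:=2\sum_{k=0}^5t^k|\nabla^k\beta||\nabla^k(u\otimes u)|$. We fix $\kappa$ so small that, for all sufficiently large $\Lambda$,
\begin{equation}\label{eineq}
(\partial_t+b\cdot\nabla-\Delta)e+d+ge\le S .
\end{equation}
Until $\Lambda$ is fixed, all constants are independent of it.

For $\tau\le1$ in the interval of existence, define
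\[
K=K(\tau):=\eta^2+\sup_{\delta\le t\le\tau}\ \sup_{y\in\R^3}\ (e(t))_{B_{\sqrt t}(y)} .
\]
This is a continuous function of $\tau$. Since $e(\cdot,\delta)\le C\norm{\beta_0}_\infty^2$, we have $K(\delta)\le C\eta^2$. Below, $\delta\le t\le\tau$. By covering, $(e(t))_{B_r(y)}\le CK$ for all $r\ge\sqrt t$. We also note that $t^{k/2}|\nabla^kU|\le C_k\eta$.

Lemma \ref{lem:comm}(i), applied to $\nabla^k\beta$ with $r=2\sqrt t$, shows that the means of $t^{k+1}|\nabla^ku|^2$ over balls of radius $\sqrt t$ are at most $CK$ for $k\le4$. Since $H^2\subset L^\infty$ on balls,
\begin{equation}\label{sup}
|\beta|+\sqrt t\,|\nabla\beta|+\sum_{l=0}^2t^{(l+1)/2}|\nabla^lu|\le CK^{1/2}.
\end{equation}
The term of $S$ with $k=0$ is at most $CK^{1/2}|u|^2$. Each term with $1\le k\le5$ is bounded by a finite sum of products
\[
C\big(t^{(k-1)/2}|\nabla^k\beta|\big)\big(t^{(l+1)/2}|\nabla^lu|\big)\big(t^{(k-l)/2}|\nabla^{k-l}u|\big),\qquad 0\le l\le \min(k,2).
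\]
Consequently
\begin{equation}\label{Sbound}
S\le CK^{1/2}\Big(d+\sum_{k=0}^5t^k|\nabla^ku|^2\Big).
\end{equation}

\medskip
\emph{Step 3: averaging at a fixed scale.} Fix $\tau'\in[\delta,\tau]$, and for $\delta\le t\le\tau'$ put
\[
r=2\sqrt{\tau'},\qquad\varrho=r^{-3}\chi^2(\cdot/r),\qquad m=\varrho*e .
\]
Lemma \ref{lem:comm}(i) gives $\varrho*(t^k|\nabla^ku|^2)\le C\varrho*d+Cr^{-2}K$ for $k\le5$; for the contribution of $U$ we used $r\le2$. Assume that $K$ is below a suitable absolute constant. Then \eqref{Sbound} yields
\begin{equation}\label{Savg}
\varrho*S\le\varrho*d+Cr^{-2}K^{3/2}.
\end{equation}

Next let $\bar b(x,t)=(b)_{B_{2r}(x)}$ and $\lambda(x,t)=\Lambda\,(G)_{B_{2r}(x)}$. By \eqref{coef}, $g\ge\Lambda\cM G\ge\lambda(x,t)$ on $B_r(x)$. Thus
\begin{equation}\label{damp}
\varrho*(ge)\ge\lambda m .
\end{equation}
Since $\div b=0$,
\[
\varrho*(b\cdot\nabla e)=\bar b\cdot\nabla m+J,\qquad J(x)=\int\nabla\varrho(x-y)\cdot\big(b(y)-\bar b(x)\big)e(y)\,dy .
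\]
The bound $|\nabla G|\le Ct^{-1/2}G$ shows that $G$ varies by at most a constant factor on a ball of radius $\sqrt t$. Hence, for $|y-y'|<\sqrt t$,
\[
|b(y)-\bar b(x)|\le|b(y')-\bar b(x)|+C\sqrt t\,G(y').
\]
We average this over $y'\in B_{\sqrt t}(y)$ and insert it in $J$. Fubini's theorem, the definition of $K$, Poincar\'e's inequality and $\sqrt t\le r$ give
\begin{equation}\label{Jbound}
|J(x)|\le\frac{CK}{r^4}\int_{B_{2r}(x)}\big(|b-\bar b(x)|+\sqrt t\,G\big)\,dy'\le CK\,(G)_{B_{2r}(x)}=\frac{CK}\Lambda\,\lambda .
\end{equation}

We now convolve \eqref{eineq} with $\varrho$ and use \eqref{Savg}--\eqref{Jbound}. The result is
\[
(\partial_t+\bar b\cdot\nabla-\Delta+\lambda)\,m\le\frac{C_1K}\Lambda\,\lambda+\frac{C_1K^{3/2}}{r^2}
\]
with an absolute constant $C_1$. The functions $m$, $\bar b$ and $\lambda\ge0$ are bounded on $\R^3\times[\delta,\tau']$. By the maximum principle,
\[
m(x,t)\le\norm{m(\delta)}_\infty+\frac{C_1K}\Lambda+\frac{C_1tK^{3/2}}{r^2}.
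\]
The sizes of $\bar b$ and $\lambda$ do not appear in this bound. At the final time we have $(e(\tau'))_{B_{\sqrt{\tau'}}(x)}\le Cm(x,\tau')$. As $\tau'\le\tau$ was arbitrary,
\[
K\le C_2\big(\eta^2+\Lambda^{-1}K+K^{3/2}\big).
\]
Fix $\Lambda\ge4C_2$, large enough also for \eqref{eineq}. If $\eta_0$ is small, the continuity of $K(\tau)$ shows that $K\le C\eta^2$ on the whole interval of existence. In particular \eqref{sup} gives \eqref{ubound} and $|\beta|\le C\eta$.

\medskip
\emph{Step 4: continuation.} In this step the constants $C'$ may depend on $\delta,V,a,a'$. By \eqref{sup}, $\norm\cN_2\le C'(1+\norm{\cD\beta}_2)$. Duhamel's formula and the singular Gronwall inequality then bound $\norm{\cD\beta}_2$. Hence $b$ and $g$ are bounded in every $H^k$. Since $\norm{u\otimes u}_{C^{7,1/2}}\le C\norm u_\infty\norm u_{C^{7,1/2}}$, we get $\norm\cN_Y\le C'(1+\norm\beta_X)$. So $\norm\beta_X$ stays bounded, and the solution exists on $[\delta,1]$. Finally $(\partial_t-\Delta)u=-\cD\cN\in L^\infty_tH^{-1}_x$, which gives $u\in C_tL^2_x\cap L^2_tH^1_x$.

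\medskip
\emph{Step 5: the equation for $u$.} We apply $\cD$ to \eqref{system} and use
\[
\cD(b\cdot\nabla\beta)=\partial_k\cD(b_k\beta)=\partial_k\big(b_k(u-U)+[\cD,b_k]\beta\big),\qquad u+b=V-(W-b).
\]
This gives \eqref{ueq} with
\[
F_k=(W_k-b_k)\,u+b_kU-[\cD,b_k]\beta-T_k(g\beta).
\]
We have the standard pointwise bounds
\[
|W-b|\le C\sqrt t\,\cM(\nabla W),\qquad|b|\le C\cM W,\qquad|\nabla b|+g\le C\cM\cM\cM(\nabla W).
\]
We also have $\sqrt t\,|u|+|U|+|\beta|\le C\eta$. So \eqref{Fbound} follows from Lemma \ref{lem:comm}(ii) and the boundedness of $\cM$ and $T_k$ on $L^2(\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:point}}

By scaling and translation we assume $t_0=1$, $x_0=0$ and $\rho=8R$ with $R\ge1$. Put $E=\eta R$. Then \eqref{crit} implies
\begin{equation}\label{hyp}
\norm a_{\BMO^{-1}}\le\eta,\qquad\int_{B_{8R}}\mu|v_0-a|^2\le\eta^2,\qquad\esssup_{0<t<1}\norm{v(t)}_{L^2(B_{8R})}\le8E .
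\end{equation}
In particular $\norm{v_0}_{L^2(B_{8R})}+\norm a_{L^2(B_{8R})}\le CE$.

\medskip\noindent
\emph{Step 1: the harmonic pressure.} Let $p_1=R_iR_j(1_{B_{8R}}v_iv_j)\in L^{3/2}_{t,x}$. For almost every $t$, the function $p-p_1$ is harmonic in $B_{8R}$. Hence
\[
h(t):=-\int_0^t\nabla(p-p_1)\,ds
\]
is harmonic and divergence free in $B_{8R}$, and
\begin{equation}\label{heq}
\partial_th-\Delta h+v\cdot\nabla h+\nabla(p-p_1)=v\cdot\nabla h .
\end{equation}
Let $j_R$ be a radial mollifier at scale $R$, supported in $B_R$. By the mean value property and \eqref{NS}, on $B_{6R}$
\[
h(t)=j_R*h(t)=j_R*(v(t)-v_0)-\int_0^tj_R*\big(\Delta v-\div(v\otimes v)-\nabla p_1\big)\,ds .
\]
We move all derivatives and Riesz transforms onto $j_R$ and use $\norm{\nabla^{k+1}R_iR_jj_R}_\infty\le CR^{-4-k}$. For $k=0,1$ this gives
\begin{equation}\label{hbound}
|\nabla^kh|\le CR^{-k}\big(R^{-3/2}E+R^{-4}E^2\big)\le C\eta R^{-1/2-k}\qquad\text{in }B_{6R}\times(0,1).
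\end{equation}

\medskip\noindent
\emph{Step 2: the dissipation at the largest scale.} We claim that
\begin{equation}\label{cacc}
\int_0^1\!\!\int_{B_{5R}}|\nabla v|^2\le CE^2 .
\end{equation}
Let $\zeta$ be a cut-off supported in $B_{6R}$ and equal to $1$ on $B_{5R}$. By \eqref{heq}, the inequality \eqref{LEIz} holds with $z=v-h$, $q=p_1$, $F=0$, $f=v\cdot\nabla h$ and $\phi=\zeta^4$. Put $Z(t)=\norm{\zeta^2\nabla z}_2+\eta$. By \eqref{hyp}, \eqref{hbound} and the inequalities of Sobolev and H\"older,
\[
\norm z_{L^2(B_{6R})}\le CE,\qquad\norm{\zeta^2z}_6+\norm{\zeta^2v}_6\le CZ,\qquad\norm{\zeta(|z|^2+|v|^2)}_{6/5}\le CE^{3/2}Z^{1/2}.
\]
The kernel of $[\zeta,R_iR_j]$ is bounded by $CR^{-1}|x-y|^{-2}$. Hence
\[
\norm{\zeta p_1}_{6/5}\le C\norm{\zeta|v|^2}_{6/5}+CR^{-1/2}E^2\le CE^{3/2}Z^{1/2}.
\]
At each time, the terms of \eqref{LEIz} containing $\nabla\phi$ are therefore at most
\[
CR^{-1}E^{3/2}Z^{3/2}\le\tfrac12Z^2+CR^{-4}E^6\le\norm{\zeta^2\nabla z}_2^2+CE^2 .
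\]
The other terms on the right of \eqref{LEIz} are at most $CE^2$. Together with \eqref{hbound} this proves \eqref{cacc}.

\medskip\noindent
\emph{Step 3: the comparison field.} Now let $\zeta$ be a cut-off supported in $B_{5R}$ and equal to $1$ on $B_{4R}$. Write $a=\curl\psi$ with $\norm\psi_{\BMO}\le C\eta$ and $(\psi)_{B_{5R}}=0$. With the Bogovskii operator $\mathcal B$ of the annulus $B_{5R}\setminus\overline{B_{4R}}$, set
\[
V=\zeta v-\mathcal B(v\cdot\nabla\zeta),\qquad\tilde a=\curl(\zeta\psi)=\zeta a+\nabla\zeta\times\psi .
\]
These fields are divergence free on $\R^3$, and they equal $v$ and $a$ on $B_{4R}$. By \eqref{hyp}, \eqref{cacc} and the John--Nirenberg inequality,
\[
\norm V_{L^\infty_tL^2_x}+\norm{\nabla V}_{L^2_{t,x}}+\norm{\tilde a}_2\le CE .
\]
Moreover $\norm{\tilde a}_{\BMO^{-1}}\le C\norm{\zeta\psi}_{\BMO}\le C\eta$. Indeed, on a ball of radius $r\le R$ that meets $B_{5R}$, the mean of $\psi$ is $O(\eta\log(2R/r))$ and the oscillation of $\zeta$ is $O(r/R)$. On larger balls one uses $\norm{\zeta\psi}_1\le C\eta R^3$.

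Choose $\delta<\frac14$ such that $\norm{e^{\delta\Delta}\tilde a-\tilde a}_2<\eta$ and $\norm{v(s)-v_0}_{L^2(B_{8R})}\le\eta$ for $s\le2\delta$. Let $u,\pi,F$ and $W=V-u$ be given by Proposition \ref{prop:comp} for the data $\tilde a$ and $a'=0$. Since $u$ is bounded, we may test \eqref{ueq} with $u$. Using \eqref{Fbound} with $\sigma=1$, we obtain
\[
\sup_t\norm u_2^2+\int_\delta^1\norm{\nabla u}_2^2\le CE^2+C\int_\delta^1\norm F_2^2\le CE^2+C\eta^2\int_\delta^1\norm u_{H^1}^2 .
\]
The last term can be absorbed. Since $\mu\le R^{-2}$ outside $B_R$, it follows that
\begin{equation}\label{outer}
\esssup_{\delta<t<1}\int_{|x|\ge R}\mu|W|^2+\int_\delta^1\!\!\int_{|x|\ge R}\mu|\nabla W|^2\le CR^{-2}E^2=C\eta^2 .
\end{equation}

\medskip\noindent
\emph{Step 4: the weighted energy.} Let
\[
A(t)=\eta^2+\norm{W(t)}_{L^2(\mu)}^2,\qquad D(t)=\norm{\nabla W(t)}_{L^2(\mu)}^2 .
\]
By \eqref{ueq} and \eqref{heq}, Lemma \ref{lem:diff} applies to $u+h$ in $B_{4R}\times(\delta,1)$. It gives \eqref{LEIz} with
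\[
z=W-h,\qquad q=p_1-\pi,\qquad f=v\cdot\nabla h .
\]
We take $\phi=\mu\,\chi(\cdot/2R)$. This function is supported in $B_{2R}$, equals $\mu$ on $B_R$, and satisfies $|\nabla\phi|\le C\mu^{3/2}$ and $|\Delta\phi|\le C\mu$. By \eqref{hbound},
\begin{equation}\label{hweight}
\norm{\mu^{1/2}(|h|+|\nabla h|)}_{L^2(B_{2R})}+\norm{\mu^{1/2}h}_{L^6(B_{2R})}\le C\eta .
\end{equation}
We start \eqref{LEIz} from an admissible time $s_0\in(\delta,2\delta)$ so close to $\delta$ that $\norm{u(s_0)-\tilde a}_2\le\eta$. Then $\int\phi|z(s_0)|^2\le C\eta^2$ by \eqref{hyp} and \eqref{hweight}.

We estimate the other terms on the right of \eqref{LEIz} at a fixed time $t$. Let $w$ stand either for $W$ on $\R^3$ or for $z$ on $B_{2R}$. Sobolev's inequality and \eqref{hweight} give
\[
\norm{\mu^{1/2}w}_2^2\le CA,\qquad\norm{\mu^{1/2}\nabla w}_2^2+\norm{\mu^{1/2}w}_6^2\le C(A+D).
\]
Since $v=W+u$ on $B_{2R}$, interpolation and \eqref{ubound} yield
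\[
\int|z|^2\big(|\Delta\phi|+|v||\nabla\phi|\big)\le Ct^{-1/2}A+CA^{3/4}(A+D)^{3/4}.
\]
We split the pressure as $q=q_0+q_1+q_2$, where
\[
q_0=R_iR_j(1_{B_{8R}}v_iv_j-V_iV_j),\qquad q_1=R_iR_j(W_iW_j),\qquad q_2=2R_iR_j(W_iu_j).
\]
The source of $q_0$ vanishes on $B_{4R}$, so $|q_0|\le CE^2R^{-3}$ on $B_{2R}$ and $\norm{\mu^{1/2}q_0}_{L^2(B_{2R})}\le C\eta^2$. The weighted Calder\'on--Zygmund estimates give
\[
\norm{\mu q_1}_{6/5}\le C\norm{\mu^{1/2}W}_{12/5}^2\le CA^{3/4}(A+D)^{1/4},\qquad\norm{\mu^{1/2}q_2}_2\le Ct^{-1/2}A^{1/2}.
\]
Therefore
\[
\int|q||z||\nabla\phi|\le Ct^{-1/2}A+CA^{3/4}(A+D)^{3/4}.
\]
Finally, by \eqref{Fbound} with $\sigma=\mu$ and by \eqref{hbound},
\[
\int|F||\nabla(\phi z)|\le C\eta(A+D),\qquad\int\phi|f||z|\le C\eta R^{-3/2}EA^{1/2}\le CA .
\]

By \eqref{outer} and \eqref{hweight}, $A(t)+\int_{s_0}^tD$ is at most $C\eta^2$ plus a constant times the left side of \eqref{LEIz}. We apply Young's inequality, take $\eta_*$ small, and absorb the terms containing $D$. For almost every $t\in(s_0,1)$ we get
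\[
A(t)+\int_{s_0}^tD\,ds\le H(t):=C\eta^2+C\int_{s_0}^t\big(s^{-1/2}A+A^3\big)\,ds .
\]
As long as $H\le1$ we have $H'\le Ct^{-1/2}H$. Hence $H(1)\le C\eta^2$ if $\eta_*$ is small.

Since $s_0<\frac12$ and $v=W+u$ on $B_1$, this bound and \eqref{ubound} give
\[
\norm v_{L^\infty_tL^2_x}+\norm{\nabla v}_{L^2_{t,x}}\le C\eta\qquad\text{on }B_1\times(\tfrac12,1).
\]
Lemma \ref{lem:eps} completes the proof. \qed

\subsection{Optimality of the time}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the ring.} We use cylindrical coordinates $(r,\vartheta,z)$. Fix a nonzero radial function $0\le\xi_0\in C_c^\infty(B_1)$. For $\gamma\ge1$, let $u_0$ be the divergence free $L^2$ field with vorticity $\gamma r\xi_0e_\vartheta$. This vorticity has mean zero, so
\begin{equation}\label{u0}
\norm{u_0}_2^2=c_0\gamma^2,\qquad|u_0(x)|\le C\gamma(1+|x|)^{-3}.
\end{equation}
The solution $u$ of \eqref{NS} with data $u_0$ is axisymmetric without swirl, and it is global and smooth \cite{Lad,UY}. Its vorticity $\omega=r\xi e_\vartheta$ decays rapidly in space, locally uniformly in time.

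We regard $\xi$ as a function of $y=(y_\perp,z)\in\R^4\times\R$ with $|y_\perp|=r$. For functions of $(r,z)$ we then have $dy=\pi r^2dx$, and
\[
\partial_t\xi+u_r\partial_r\xi+u_z\partial_z\xi=\Delta_y\xi .
\]
By the maximum principle, $0\le\xi\le C\gamma$. Let $\Phi(y)=(8\pi^2|y|^3)^{-1}$ be the Newtonian kernel of $\R^5$, and let $\Psi=\Phi*\xi$. The vector potential $(-\Delta)^{-1}\omega$ equals $r\Psi e_\vartheta$. Thus
\begin{equation}\label{BS}
u_r=-r\partial_z\Psi,\qquad u_z=2\Psi+r\partial_r\Psi,\qquad\int\Psi\xi\,dy=\pi\norm u_2^2 .
\end{equation}
The divergence in $\R^5$ of the field $(u_r,u_z)$ is $2u_r/r=-2\partial_z\Psi$. So for a smooth function $f=f(z)$ that is bounded with its derivatives,
\begin{equation}\label{virial}
\frac d{dt}\int f\xi\,dy=\int\big(f'u_z-2f\partial_z\Psi\big)\xi\,dy+\int f''\xi\,dy .
\end{equation}
For $f=1$ the right side vanishes, because $\partial_z\Phi$ is odd. Hence $\int\xi\,dy=c_1\gamma$ for all $t$, and $\norm\omega_2^2=\pi^{-1}\int\xi^2dy\le C\gamma^2$. By the energy equality there is $\tau>0$, independent of $\gamma$, such that
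\begin{equation}\label{lower}
\int\Psi\xi\,dy\ge c_0\gamma^2\qquad\text{for }0\le t\le\tau .
\end{equation}
Agmon's inequality for the vector potential gives $\norm{r\Psi}_\infty\le C\norm u_2^{1/2}\norm\omega_2^{1/2}\le C\gamma$.

\medskip
\emph{Step 2: the ring leaves a slab of width comparable to $\gamma$.} Take $f(z)=L\arctan(z/L)$ with $L>0$. Then $|f|\le2L$, $f'>0$, $|f''|\le1/L$, and $f'\ge\frac12$ for $|z|\le L$. We use \eqref{BS} together with
\[
\nabla\Phi(y)=-\frac{3y}{|y|^2}\Phi(y),\qquad 2y_\perp\cdot(y_\perp-\tilde y_\perp)=|y_\perp-\tilde y_\perp|^2+r^2-\tilde r^2 .
\]
The first integral on the right of \eqref{virial} then equals $\iint k(y,\tilde y)\,\Phi(y-\tilde y)\xi(y)\xi(\tilde y)\,dy\,d\tilde y$, where
\[
k=f'(z)\Big(2-\frac32\frac{|y_\perp-\tilde y_\perp|^2}{|y-\tilde y|^2}\Big)-\frac32f'(z)\frac{r^2-\tilde r^2}{|y-\tilde y|^2}+6f(z)\frac{z-\tilde z}{|y-\tilde y|^2}.
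\]
Each of the three terms gives an absolutely convergent integral. The first term is at least $\frac12f'(z)$. After symmetrization in $y$ and $\tilde y$, the other two become
\[
-\frac34\frac{(f'(z)-f'(\tilde z))(r^2-\tilde r^2)}{|y-\tilde y|^2}+3\frac{(f(z)-f(\tilde z))(z-\tilde z)}{|y-\tilde y|^2}\ge-\frac3{4L}(r+\tilde r).
\]
It follows that
\[
\frac d{dt}\int f\xi\,dy\ge\frac12\int f'\Psi\xi\,dy-\frac1L\int\Big(\frac32r\Psi+1\Big)\xi\,dy\ge\frac14\int_{|z|\le L}\Psi\xi\,dy-\frac{C\gamma^2}L .
\]
We integrate over $(\tau/2,\tau)$ and use $|\int f\xi\,dy|\le2c_1L\gamma$. This gives a time $t_*\in(\tau/2,\tau)$ at which
\[
\int_{|z|\le L}\Psi\xi\,dy\le C\Big(L\gamma+\frac{\gamma^2}L\Big).
\]
Choose $L=c_2\gamma$ with $c_2$ small. For large $\gamma$ the right side is at most $\frac12c_0\gamma^2$. By \eqref{lower} and $\int\xi\,dy=c_1\gamma$, there is a point $(r,z)$ with $|z|>L$ and $\Psi(r,z,t_*)\ge c\gamma$. By \eqref{BS}, $2\Psi(r,z)$ is the mean of $u_z$ over the horizontal disc of radius $r$ centered on the axis at height $z$. Hence there is $x_*\in\R^3$ with
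\begin{equation}\label{hit}
|x_*|>L=c_2\gamma,\qquad|u(x_*,t_*)|\ge c\gamma .
\end{equation}

\medskip
\emph{Step 3: rescaling.} Let $\ell=L/4$ and $v(x,t)=\ell u(x_*+\ell x,\ell^2t)$. Then $\norm{v_0}_2^2=c_0\gamma^2/\ell=4c_0\gamma/c_2$, and we choose $\gamma$ so that this equals $M$. For $x\in B_2$ we have $|x_*+\ell x|\ge L/2$, so \eqref{u0} gives $|v_0(x)|\le C\gamma L^{-2}\le C/M$. Finally $t_M=t_*/\ell^2\le CM^{-2}$, and $\sqrt{t_M}\,|v(0,t_M)|=\sqrt{t_*}\,|u(x_*,t_*)|\ge cM$.
\end{proof}

\begin{remark}\label{rem:boundary}
The time in Theorem \ref{thm:main} must degenerate as $|x|\to1$. Fix a large $\gamma$ in \eqref{hit}, and let $P$ be the half-space $\{x:(x-x_*)\cdot x_*>-L|x_*|/2\}$. For $\ell\gg\gamma^2$, take the ball of radius $\ell$ in $P$ that touches $\partial P$ at the point nearest to $x_*$, and rescale it to $B_1$. By \eqref{u0}, the rescaled solution has total energy at most $1$ and $N_0(v_0)\le C/(\gamma\ell)$. At the time $t=t_*\ell^{-2}$ it satisfies $\sqrt t\,|v|\ge c\gamma$ at a point of $B_1$. This time is at least $c\gamma^2N_0(v_0)^2$, and it tends to $0$ as $\ell\to\infty$.
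\end{remark}

\section{Applications}\label{sec:app}
\subsection{Uniqueness of Leray--Hopf solutions}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The case $T=\infty$ follows from the case of finite $T$, and by scaling we may take $T=1$. Let $\eta=\norm{v_0}_{\BMO^{-1}_1}$, $a'=e^\Delta v_0$ and $a=v_0-a'$. From $a'=2\int_0^{1/2}e^{(1-s)\Delta}e^{s\Delta}v_0\,ds$ and the Cauchy--Schwarz inequality on unit balls we get $\norm{a'}_\infty\le C\eta$. Hence $\norm a_{\BMO_1^{-1}}\le C\eta$. For $t\ge1$ we have $|e^{t\Delta}a|=|(e^{(t-1)\Delta}-e^{t\Delta})a'|\le C\eta/t$. Covering large balls by unit balls, we conclude that $\norm a_{\BMO^{-1}}\le C\eta$.

Let $v$ be a Leray--Hopf solution with data $v_0$. For $0<\delta<1$ apply Proposition \ref{prop:comp} with $V=v$, so that $u(\delta)=e^{\delta\Delta}v_0$ and $W=v-u$. Since $u$ is bounded, mollification in space as in Lemma \ref{lem:diff} justifies the identities
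\begin{align*}
\norm{u(t)}_2^2+2\int_\delta^t\norm{\nabla u}_2^2&=\norm{u(\delta)}_2^2-2\int_\delta^t(F,\nabla u),\\
(v,u)(t)+2\int_\delta^t(\nabla v,\nabla u)&=(v,u)(\delta)-\int_\delta^t(F,\nabla v).
\end{align*}
No transport term is left, because $v$ and $u$ are transported by the same field. We combine these identities with the energy inequality for $v$ and obtain
\[
\norm{W(t)}_2^2+2\int_\delta^t\norm{\nabla W}_2^2\le\alpha_\delta+2\int_\delta^t(F,\nabla W),
\]
where
\[
\alpha_\delta=\norm{v_0}_2^2-2(v(\delta),e^{\delta\Delta}v_0)+\norm{e^{\delta\Delta}v_0}_2^2\longrightarrow0\qquad\text{as }\delta\to0 .
\]
If $\epsilon_1$ is small, \eqref{Fbound} gives $2|(F,\nabla W)|\le\norm{\nabla W}_2^2+\norm W_2^2$. By Gronwall's inequality, $\norm{W(t)}_2^2\le C\alpha_\delta$ for $\delta<t<1$. Thus for each $t\in(0,1)$, $v(t)$ is an $L^2$ limit of fields that satisfy \eqref{ubound}. This proves
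\begin{equation}\label{vinf}
\sqrt t\,\norm{v(t)}_\infty\le C\eta\qquad\text{for }0<t<1 .
\end{equation}

Now let $v$ and $\tilde v$ be two Leray--Hopf solutions with data $v_0$. Both satisfy \eqref{vinf} and the integral equation
$v(t)=e^{t\Delta}v_0-\int_0^te^{(t-s)\Delta}\PP\div(v\otimes v)\,ds$. Therefore
\[
\norm{(v-\tilde v)(t)}_2\le C\eta\int_0^t\frac{\norm{(v-\tilde v)(s)}_2}{\sqrt{t-s}\,\sqrt s}\,ds\le C\eta\sup_{0<s<1}\norm{(v-\tilde v)(s)}_2 .
\]
The supremum is finite, so $v=\tilde v$ if $\epsilon_1$ is small.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
We consider \eqref{crit} for $v(\cdot,t+\cdot)$ with $x_0=0$ and $t_0=\tau$. In the first case take $\rho=(2M)^{1/2}\eta_*^{-1}\tau^{1/4}$, and in the second take $\rho=(8+2\eta_*^{-2})(1+M_*)\sqrt\tau$. For small $\tau$ we have $8\sqrt\tau\le\rho<1$, and the third term of \eqref{crit} is at most $\eta_*^2/2$. If the left side of \eqref{conc} were at most $\eta_*^2/2$, Theorem \ref{thm:point} would show that $(0,T_*)$ is regular.
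\end{proof}

\end{document}
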